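# Multicoloured torus loop groups: positive energy representations, defects and sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah classified the irreducible positive energy representations of torus loop groups with two colours and the same junction at both colour changes. We classify all positive energy representations for any number of colours and arbitrary junctions. The holonomy may have infinite order, and no discreteness or finite multiplicity of the energy is assumed. We also prove Shah's conjecture that these groups define defects between lattice conformal nets, and show that the sectors between the defects are exactly the positive energy representations.

## 1. Known results and what is new

All lattices labelling colours or junctions are even and positive definite. The previously known classifications are as follows.

- **One colour.** The irreducible positive energy representations of the extended loop group of the torus of $\Lambda$ are labelled by $\Lambda^*/\Lambda$ (Segal [Se]; see also [DX]).
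- **One colour with a twist.** Twists by a lattice automorphism, necessarily of finite order, are treated in [Le, BK] for vertex algebras, [DX] for nets and [FHT] for loop groups. The $\mathbb Z/2$-twisted representations of the Heisenberg net are treated in [Ma].
- **Two colours.** Shah [Sh] places one span $\Lambda_\circ\supset\Gamma\subset\Lambda_\bullet$ at both colour changes. His main theorem gives $[\Lambda_\circ\cap\Lambda_\bullet:\Gamma]\,[\Gamma^*:\Lambda_\circ+\Lambda_\bullet]$ irreducible representations. It assumes that a finite cover of the rotation group acts with finite-dimensional eigenspaces.

Shah leaves three problems about tori open [Sh, §§4.1–4.2]. He asks for a suitable central extension when the two spans differ. He conjectures that his local algebras form a defect in the sense of [BDH3]. He predicts that positive energy representations give sectors.

I know of no earlier solution of these problems. Defects between commensurable lattice nets can be produced abstractly by fusion [BDH3], but this does not identify them with loop group algebras or classify their sectors.

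We extend Shah's theorem to arbitrary cyclic chains of spans and settle all three problems. The third needs a small correction, and we also prove its converse. A new feature is that the holonomy can have infinite order, in which case it preserves no lattice of full rank. Our count has the form predicted for gapped domain walls by Lan, Wang and Wen [LWW].

## 2. Statements

Write $e(x)=e^{2\pi ix}$, and write $\operatorname{vol}$ for covolume, with $\operatorname{vol}(0)=1$. A *representation* of a central extension by $\mathbb T$ is strongly continuous and unitary, on a separable Hilbert space, with $z\in\mathbb T$ acting as $z$.

A **colouring** consists of a Euclidean space $V\neq0$, an integer $k\ge2$, a *holonomy* $g\in O(V)$, and full-rank even lattices $\Lambda_j,\Gamma_j\subset V$ $(j\in\mathbb Z)$ such that
$$\Gamma_j\subset\Lambda_{j-1}\cap\Lambda_j,\qquad \Lambda_{j+k}=g\Lambda_j,\qquad\Gamma_{j+k}=g\Gamma_j .$$
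Every cyclic chain of spans unrolls to a colouring, because each span identifies the real vector spaces on its two sides. Trivial spans may be inserted, so $k\geq 2$ is no restriction.

The *junctions* are the points $t_j=j/k$. Put $L_{t_j}=\Gamma_j$, and $L_t=\Lambda_j$ for $t_j<t<t_{j+1}$. The **multicoloured loop group** $G$ consists of the families $\gamma(t)\in V/L_t$ that lift locally to smooth maps into $V$ and satisfy $\gamma(t+1)=g\gamma(t)$. Shah's group is the case $k=2$, $g=1$, $\Gamma_0=\Gamma_1$. His proposed generalisation is the general case $k=2$.

Let $\mathcal D$ be the group of diffeomorphisms of $\mathbb R$ commuting with $t\mapsto t+1$, and let $R_\theta(t)=t+\theta$.

**Theorem A.** *There is a central extension $\tilde G$ of $G$ by $\mathbb T$, with an action of $\mathcal D$, in which elements with disjoint supports commute. On the $j$-th arc it restricts to Segal's extension for $\Lambda_j$. Shah's extension, with its diffeomorphism action, is a special case.*

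The construction involves auxiliary choices $(\epsilon_j,\nu_j)$. The results below hold for all of them.

A representation $\pi$ has **positive energy** if there is a self-adjoint $H$, bounded below, with
$$e(\theta H)\,\pi(x)\,e(-\theta H)=\pi(R_\theta x).$$
The sign of the exponent is tied to that of the cocycle. The opposite sign printed in [Sh] matches the conjugate cocycle, which is used there for the Fock representation.

Let $P$ be the orthogonal projection onto the fixed space $V^g$. Put
$$Q=P(\Lambda_1+\dots+\Lambda_k),\qquad V_\omega=\ker\big(g-e(-\omega)\big)\subset V_{\mathbb C},$$
$$Z=\big\{(x_j)_{j\in\mathbb Z}:\ x_j\in(\Lambda_{j-1}^*\cap\Lambda_j^*)/\Gamma_j,\ \ x_{j+1}-x_j\in\Lambda_j,\ \ x_{j+k}=gx_j\big\}.$$
For cosets $a\in\Lambda_{j-1}^*/\Lambda_{j-1}$ and $a'\in\Lambda_j^*/\Lambda_j$, put $T_j(a,a')=|(a\cap a')/\Gamma_j|$.

**Theorem B (classification).**

1. *The centre $\tilde Z$ of $\tilde G$ is an extension of $Z$ by $\mathbb T$. Each character $\chi$ of $\tilde Z$ that is the identity on $\mathbb T$ is the central character of exactly one irreducible positive energy representation $\pi_\chi$. Their number is*
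$$|Z|=\operatorname{Tr}(T_1\cdots T_k),$$
*where $g$ identifies $\Lambda_0^*/\Lambda_0$ with $\Lambda_k^*/\Lambda_k$.*
2. *Every representation whose restriction to the identity component has positive energy is a direct sum of copies of the $\pi_\chi$.*
3. *For a coset $\mu_\chi+Q\subset V^g$, and a suitable additive normalisation of $H$,*
$$\operatorname{Tr}_{\pi_\chi}q^H=m\sum_{\mu\in\mu_\chi+Q}q^{|\mu|^2/2}\prod_{\omega>0}(1-q^\omega)^{-\dim V_\omega},$$
*where the positive integer $m$ is given by*
$$m^2=\frac{\operatorname{vol}(Q)^2}{|Z|}\,\det\!\big((1-g)|_{(V^g)^\perp}\big)\prod_{j=1}^k[\Lambda_j:\Gamma_j].$$

A *coloured interval* is a compact interval containing at most one junction, which must be an interior point. Let $\tilde G(I)$ be the subgroup of elements supported in the interior of $I$. In §5 we complete it to a von Neumann algebra $\mathcal M(I)$ that depends only on the labels on $I$.

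A **sector** is a Hilbert space with unital normal actions of all the $\mathcal M(I)$, compatible with inclusions, such that intervals with disjoint interiors in $\mathbb R/\mathbb Z$ act by commuting operators. No energy condition is imposed. Write $\mathcal A_\Lambda$ for the conformal net of $\Lambda$.

**Theorem C (defects and sectors).**

1. *For each span $\Lambda_-\supset\Gamma\subset\Lambda_+$, the algebras $\mathcal M(I)$ form an $\mathcal A_{\Lambda_-}$–$\mathcal A_{\Lambda_+}$-defect $D_{\Gamma,\nu}$.*
2. *For every colouring, the category of sectors is isomorphic to the category of positive energy representations of $\tilde G$. In particular, for $k=2$, Theorem B classifies the sectors between any two of these defects.*
3. *Shah's candidate algebras [Sh, §4.1] are those of the defect $D_{\Lambda_\circ\cap\Lambda_\bullet,\nu}$ for some $\nu$. The positive energy representations of his group are exactly the sectors from $D_{\Gamma,\nu|_\Gamma}$ to itself.*

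Thus Shah's defect conjecture is true. His prediction about sectors holds as stated when $\Gamma=\Lambda_\circ\cap\Lambda_\bullet$. In general it holds after replacing his defect by $D_{\Gamma,\nu|_\Gamma}$.

**Example.** Take $V=\mathbb C$ with $\langle x,x\rangle=2x\bar x$, and
$$k=2,\qquad g=\tfrac{3+4i}{5},\qquad \Lambda_0=\Lambda_1=\Gamma_1=\mathbb Z[i],\qquad\Gamma_2=(2+i)\mathbb Z[i].$$
Then $|Z|=4$ and $m^2=\frac14\cdot\frac45\cdot5=1$. Write $g=e(\alpha)$ with $0<\alpha<1$. Each of the four irreducible sectors has character
$$\prod_{n\ge0}(1-q^{n+\alpha})^{-1}(1-q^{n+1-\alpha})^{-1}.$$
Here $\alpha$ is irrational, so the rotation action factors through no finite cover of the circle.

## 3. Proof of Theorem A

### Lifts

Let $\mathcal F$ be the group of sequences $\xi=(\xi_j)_{j\in\mathbb Z}$ in $C^\infty(\mathbb R,V)$ such that $\xi_{j+k}(t+1)=g\xi_j(t)$ and each *jump* $\lambda_j(\xi)=\xi_{j+1}-\xi_j$ is a constant in $\Lambda_j$. The $\xi_j$ have a common derivative $\xi'$.

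Setting $\gamma(t)=\xi_j(t)+L_t$ on $(t_{j-1},t_{j+1})$ defines a homomorphism $\mathcal F\to G$. It is onto: the local lifts of $\gamma$ have a common derivative, and for $1\le j\le k$ we take a primitive $\xi_j$ of it that lifts $\gamma$ near $t_j$. The kernel $\mathcal N\cong\bigoplus_{j=1}^k\Gamma_j$ consists of the sequences of constants $\xi_j\in\Gamma_j$.

The sequences without jumps form the space
$$C=\{u\in C^\infty(\mathbb R,V):u(t+1)=gu(t)\}.$$
Give $C$ the $C^\infty$ topology and declare it open in $\mathcal F$. Its image is the identity component of $G$.

Let $\mathcal F_0$ be the subgroup on which $\xi'$ is constant. The function $\xi_1=x+tv$ and the jumps $\lambda_1,\dots,\lambda_k$ define an element of $\mathcal F_0$ exactly when
$$v=-P\sum\lambda_j,\qquad (g-1)x=(1-P)\sum\lambda_j. \tag{1}$$
In particular, all jumps occur.

### The cocycle

Choose real numbers $s_j$ with $s_{j+k}=s_j+1$. In analogy with the cup product in Deligne cohomology, put
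$$\sigma(\xi,\eta)=\sum_{j=1}^k\left(\int_{s_{j-1}}^{s_j}\langle\xi',\eta_j\rangle+\Big\langle\frac{\xi_j(s_j)+\xi_{j+1}(s_j)}2,\lambda_j(\eta)\Big\rangle\right).$$
The derivative in $s_j$ is $\langle\xi',\eta_j-\eta_{j+1}+\lambda_j(\eta)\rangle=0$. So $\sigma$ is independent of the $s_j$. By substitution it is therefore invariant under the action $(\phi\xi)_j=\xi_j\circ\phi^{-1}$ of $\mathcal D$. It is alternating, since
$$2\sigma(\xi,\xi)=\sum_{j=1}^k\big(|\xi_{j+1}(s_j)|^2-|\xi_j(s_{j-1})|^2\big)=0.$$

Choose bimultiplicative maps $\epsilon_j:\Lambda_j\times\Lambda_j\to\{\pm1\}$ with $\epsilon_j(\lambda,\lambda)=(-1)^{|\lambda|^2/2}$. Here and below, choices for $j+k$ are transported from those for $j$ by $g$. Let $\tilde{\mathcal F}=\mathcal F\times\mathbb T$ be the extension with cocycle
$$c(\xi,\eta)=e\big(\tfrac12\sigma(\xi,\eta)\big)\prod_{j=1}^k\epsilon_j\big(\lambda_j(\xi),\lambda_j(\eta)\big).$$
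Its commutator is
$$\beta(\xi,\eta)=e\Big(\sum_{j=1}^k\int_{s_{j-1}}^{s_j}\langle\xi',\eta_j\rangle+\sum_{j=1}^k\langle\xi_j(s_j),\lambda_j(\eta)\rangle\Big).\tag{2}$$
For $u\in C$ we have $\sigma(\xi,u)=\int_0^1\langle\xi',u\rangle$. Hence an element $\xi$ of the radical of $\beta$ has $\xi'=0$. Since all jumps occur, (2) shows that
$$\text{the radical of }\beta\text{ consists of the }\xi\in\mathcal F\text{ with each }\xi_j\text{ a constant in }\Lambda_{j-1}^*\cap\Lambda_j^*.\tag{3}$$

In particular, the preimage of $\mathcal N$ is central. It splits because $\mathcal N$ is free abelian. A splitting amounts to functions $\nu_j:\Gamma_j\to\mathbb T$ with
$$\nu_j(n+n')=\nu_j(n)\nu_j(n')\,\epsilon_{j-1}(n,n')\,\epsilon_j(n,n').$$
Let $\mathcal N_\nu$ be its image, and define $\tilde G=\tilde{\mathcal F}/\mathcal N_\nu$. The action $\phi(\xi,z)=(\phi\xi,z)$ fixes $\mathcal N_\nu$ pointwise, so it descends to $\tilde G$. We abbreviate $\pi(\xi,1)$ to $\pi(\xi)$.

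### Disjoint supports

A loop can be cut in two near any point that is not a junction, by multiplying a local lift by a cutoff function. Consequently, if open arcs cover its support, it is a finite sum of loops supported in those arcs. We call this *fragmentation*.

Let $\xi,\eta$ lift loops with disjoint supports. By fragmentation, assume that the first loop is supported inside a short interval $[a,b]$ on which the second vanishes. Choose $s_l\in(t_l,t_{l+1})$ so that $[a,b]\subset(s_{j-1},s_j)$ for some $j$.

Then $\xi_l(s_l)\in\Lambda_l$, so the second sum in (2) is an integer. On $[a,b]$ the function $\eta_j$ is a constant $n\in L_a\cap L_b$. The first sum is therefore $\langle\xi_j(b),n\rangle-\langle\xi_j(a),n\rangle\in\mathbb Z$. Thus $\beta(\xi,\eta)=1$.

The restriction to an arc is identified in (6) and at the start of the proof of Lemma 3.

### Comparison with Shah's extension

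Take $k=2$, $g=1$, $\Lambda_0=\Lambda_\bullet$, $\Lambda_1=\Lambda_\circ$ and $\Gamma_j=\Gamma$. Put $\Delta_\xi=\xi_1(1)-\xi_1(0)=-\lambda_0(\xi)-\lambda_1(\xi)$. Shah's cocycle [Sh, §3.2] is
$$c_{\rm Sh}(\xi,\eta)=\epsilon(\Delta_\xi,\Delta_\eta)\,e\Big(\tfrac12\int_0^1\langle\xi',\eta_1\rangle+\tfrac12\langle\Delta_\xi,\eta_1(0)\rangle\Big),$$
where $\epsilon$ has commutator $e\big(\frac12\langle\Delta_\xi,\Delta_\eta\rangle+\langle\lambda_0(\xi),\Delta_\eta\rangle\big)$.

Take $s_0=0$ and $s_1=1$, and put $\kappa(\xi)=\frac12\langle\Delta_\xi,\xi_1(0)\rangle$. Then
$$c_{\rm Sh}/c=e\big(\kappa(\xi+\eta)-\kappa(\xi)-\kappa(\eta)\big)\,\tau,$$
where the cocycle $\tau$ depends only on the jumps. Both $c_{\rm Sh}$ and $c$ have commutator
$$e\Big(\int_0^1\langle\xi',\eta_1\rangle-\langle\xi_1(0),\Delta_\eta\rangle-\langle\lambda_0(\xi),\lambda_1(\eta)\rangle\Big).$$
So $\tau$ is symmetric, and hence $\tau=\psi(\xi+\eta)/(\psi(\xi)\psi(\eta))$ for a function $\psi$ of the jumps.

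The map $(\xi,z)\mapsto(\gamma,\,z\,e(\kappa(\xi))\psi(\xi))$ is thus a homomorphism onto Shah's extension. Its kernel is a splitting over $\mathcal N$. It is equivariant, because the phase in Shah's action [Sh, §3.3] is exactly $e(\kappa(\phi\xi)-\kappa(\xi))$. ∎

## 4. Proof of Theorem B

As in [Se], we separate oscillators from zero modes. Put
$$E=\Big\{u\in C:P\int_0^1u=0\Big\},\qquad A=\mathcal F_0/\mathcal N.$$
By (1), $G=E\oplus A$. Both summands are rotation invariant, and their preimages $\tilde E$ and $\tilde A$ commute.

### Oscillators

Expand $u\in C$ as $\sum_\omega u_\omega e(-\omega t)$ with $u_\omega\in V_\omega$. Taking inner products linear in the first variable, put
$$(u,v)_g=4\pi^2\sum_{\omega>0}\omega\,(u_\omega,v_\omega).$$
The positive-frequency coefficients make $E$ a complex pre-Hilbert space, and $\operatorname{Im}(u,v)_g=\pi\sigma(u,v)$. So the Weyl operators $W_g(u)$ define an irreducible representation of $\tilde E$ on the Fock space $\mathcal S$. We extend $W_g$ to $C$ by letting $V^g$ act trivially.

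The rotation $R_\theta$ multiplies $u_\omega$ by $e(\omega\theta)$. It is implemented on $\mathcal S$ by $e(\theta H_{\mathcal S})$, where
$$H_{\mathcal S}\ge0,\qquad\operatorname{Tr}q^{H_{\mathcal S}}=\prod_{\omega>0}(1-q^\omega)^{-\dim V_\omega}.$$

The following uniqueness argument is classical; compare [Wl].

**Lemma 1.** *Every positive energy representation $(\pi,\mathcal H)$ of $\tilde E$ is a multiple of $W_g$.*

*Proof.* Assume $\mathcal H\ne0$. Choose an orthonormal basis of modes, with frequencies $0<\omega_1\le\omega_2\le\cdots$. Let $E_n$ be the complex span of the first $n$ modes. By the Stone–von Neumann theorem, $\mathcal H=\mathcal S_n\otimes\mathcal K_n$, where $\mathcal S_n$ is the Fock space of $E_n$.

Let $H_n$ and $\Omega_n$ be the Hamiltonian and vacuum of $\mathcal S_n$. Since $H$ and $H_n$ implement the same automorphisms of $B(\mathcal S_n)$, we have $H=H_n\otimes1+1\otimes H_n'$. Thus $H_n'$ has the same lower spectral bound $h$ as $H$. Also $H_n\ge\omega_1$ on $\Omega_n^\perp$. The nonzero spectral subspace of $H$ for $[h,h+\omega_1)$ therefore lies in
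$$\mathcal K=\bigcap_n(\Omega_n\otimes\mathcal K_n).$$

For $v,w\in\mathcal K$ we have $(\pi(u)v,w)=e^{-\|u\|_g^2/2}(v,w)$. This holds on $\bigcup E_n$, and by continuity on $E$. So $\mathcal K$ generates a copy of $\mathcal S\otimes\mathcal K$. Its orthogonal complement is invariant under $\pi$ and $e(\theta H)$. If the complement were nonzero, the same argument would produce a nonzero vector of $\mathcal K$ in it. ∎

Hence every representation as in part 2 has the form $\mathcal S\otimes\mathcal K$, with $\tilde A$ acting on $\mathcal K$. It remains to classify all representations of $\tilde A$.

### Zero modes

By (3), the centre of $\tilde G$ is the preimage of the finite group $Z\subset A$. Decomposing under it, we may assume that it acts by a character $\chi$.

All the lattices span the same rational vector space, on which $g$, the inner product and $P$ are rational. So $Q$ and $N_0=V^g\cap\bigcap_j\Gamma_j$ are full lattices in $V^g$.

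Let $F\subset A$ be the subgroup where $\xi'=0$. By (1), $\xi\mapsto\xi'$ identifies $A/F$ with $Q$. The identity component of $F$ is the torus $A^0=V^g/N_0$, and $F/A^0$ is finite by (5) below. Moreover,
$$\beta(x,\xi)=e(-\langle x,\xi'\rangle)\qquad(x\in V^g,\ \xi\in\mathcal F_0).\tag{4}$$

It follows that $Z\cap A^0=Q^*/N_0$. It also follows that the radical of $\beta|_F$ is $Z+A^0$. Indeed, if $f$ lies in this radical, then $\beta(f,\cdot)$ is a character of $A/F=Q$. By (4) it equals $\beta(x,\cdot)$ for some $x\in V^g$, and then $f-x\in Z$. The other inclusion is immediate.

Choose $\mu_\chi\in V^g$ with $\chi(x,1)=e(\langle\mu_\chi,x\rangle)$ for $x\in Q^*$. Fourier analysis on $V^g/Q^*$ gives
$$\mathcal K=\bigoplus_{\mu\in\mu_\chi+Q}\mathcal K_\mu,$$
where $x\in V^g$ acts on $\mathcal K_\mu$ by $e(\langle\mu,x\rangle)$. By (4), $\pi(\xi)\mathcal K_\mu=\mathcal K_{\mu-\xi'}$. So $A/F$ permutes the weight spaces simply transitively.

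Therefore $\mathcal K\mapsto\mathcal K_{\mu_\chi}$ is an equivalence onto the category of representations of $\tilde F$ in which $\tilde Z$ acts by $\chi$ and $V^g$ acts with weight $\mu_\chi$. Its inverse is induction.

These two characters agree on their common domain, so they define a character of the centre of $\tilde F$. The representations in question are thus the modules over a twisted group algebra of the finite group $F/(Z+A^0)$ with nondegenerate commutator. This algebra is semisimple with one-dimensional centre. So it is $M_m(\mathbb C)$, where $m^2=[F:Z+A^0]$.

Consequently there is exactly one irreducible representation of $\tilde A$ for each $\chi$. Its weight spaces have dimension $m$, and every representation with central character $\chi$ is a multiple of it. Let $\pi_\chi$ be its tensor product with $W_g$.

### Energy

For $\xi\in\mathcal F_0$ with $\xi'=v$,
$$R_\theta(\xi,1)=(\xi-\theta v,1)=e(\theta|v|^2/2)\,(\xi,1)(-\theta v,1).$$
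On $\mathcal K_\mu$ this acts as $e\big(\theta(|\mu-v|^2-|\mu|^2)/2\big)\pi(\xi)$. So the operator equal to $H_{\mathcal S}+|\mu|^2/2$ on $\mathcal S\otimes\mathcal K_\mu$ implements the rotations on all of $\tilde G$. This proves positivity of energy and the character formula.

### Counting

An element of $Z$ determines cosets $a_j=x_j+\Lambda_j$ with $a_k=ga_0$. Given such cosets, the elements $x_j\in(a_{j-1}\cap a_j)/\Gamma_j$, $1\le j\le k$, can be chosen independently. This proves the trace formula.

By (1), taking jumps identifies $F/A^0$ with $B/\partial\mathcal N$, where
$$B=\Big\{\lambda\in\bigoplus_{j=1}^k\Lambda_j:P\sum\lambda_j=0\Big\},\qquad\partial(x_1,\dots,x_k)=(x_2-x_1,\dots,gx_1-x_k).$$
Use the volume-preserving coordinates $(x_1,x_2-x_1,\dots,x_k-x_{k-1})$ on the source and $(\sum\lambda_j,\lambda_1,\dots,\lambda_{k-1})$ on the target. Then $\partial=(g-1)\oplus1$.

Put $Y=(V^g)^\perp\oplus V^{k-1}$. The projection of $\mathcal N$ to $Y$ has covolume $\prod\operatorname{vol}\Gamma_j/\operatorname{vol}N_0$. The lattice $B\subset Y$ has covolume $\prod\operatorname{vol}\Lambda_j/\operatorname{vol}Q$. Hence
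$$[F:A^0]=\det\!\big((1-g)|_{(V^g)^\perp}\big)\,\frac{\operatorname{vol}Q}{\operatorname{vol}N_0}\prod_j[\Lambda_j:\Gamma_j].\tag{5}$$
Finally, $m^2=[F:A^0]\,[Q^*:N_0]/|Z|$ and $[Q^*:N_0]=\operatorname{vol}N_0\operatorname{vol}Q$. ∎

## 5. Local algebras

### Quoted results

Put $C(I)=C_c^\infty(\operatorname{int}I,V)$ and $r(t)=1-t$. Let $W$ denote $W_g$ for $g=1$. We use four known results.

**(K1) The Heisenberg net** [Se, BS, GF, Bi]. The algebras $\mathcal B(I)=W(C(I))''$ are factors and form a strongly additive conformal net. Diffeomorphisms are implemented by projective unitaries $U(\phi)$ commuting with $O(V)$, and $U(\phi)\in\mathcal B(I)$ when $\phi$ is supported in $I$. The vacuum modular conjugation of $\mathcal B([0,\frac12])$ sends $W(u)$ to $W(u\circ r)$.

**(K2) Lattice nets** [DX; BDH1, Prop. 4.9]. The algebra $\mathcal A_\Lambda(I)$ is generated by the loops supported in $I$, in the representation of Segal's extension induced from $W$ on the identity component. This net extends to a coordinate-free conformal net. Orientation-preserving maps act through the diffeomorphism action. The reflection $r$ acts by $x\mapsto\mathsf Jx^*\mathsf J$, where $\mathsf J$ is the vacuum modular conjugation of $\mathcal A_\Lambda([0,\frac12])$.

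**(K3) Quasi-equivalence** ([AY], with the Powers–Størmer inequality [PS]). Let a real symplectic space embed symplectically in two one-particle Hilbert spaces. Suppose the induced norms are equivalent and their squares differ by a trace class form. Then the two Fock representations restrict to quasi-equivalent representations of its Weyl algebra.

**(K4) Automatic positivity** ([DFK, He] for implementation; [We, Thm. 3.8] for positivity). Let $\mathrm{Vir}\subset\mathcal B$ be the subnet generated by the local $U(\phi)$, and let $(\pi_I)$ be a locally normal representation of it. Then the operators $\pi_I(U(\phi))$, for $\phi$ supported in $I$, extend to a continuous projective representation of $\mathcal D$. In it, $R_\theta$ is represented by $e(\theta H)$ with $H\ge0$.

### Local groups

Let $I=[a,b]$ have one junction, with labels $(\Lambda_-,\epsilon_-;\Gamma,\nu;\Lambda_+,\epsilon_+)$. Take $s_{j-1}=a$ and $s_j=b$, and choose the lift to vanish on the other intervals $[s_{l-1},s_l]$ of a period. This gives an intrinsic description of $\tilde G(I)$.

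Its elements are pairs $(\xi,z)$, where $\xi:I\to V$ is smooth and constant near the endpoints, $\xi(a)\in\Lambda_-$ and $\xi(b)\in\Lambda_+$. The cocycle is
$$c_I(\xi,\eta)=e\Big(\tfrac14\int_I\big(\langle\xi',\eta\rangle-\langle\xi,\eta'\rangle\big)\Big)\,\epsilon_-(\xi(a),\eta(a))\,\epsilon_+(\xi(b),\eta(b)),\tag{6}$$
and we divide by the constants $(n,\nu(n))$, $n\in\Gamma$.

For a *plain* interval, with no junction and colour $\Lambda$, the same description holds with $(\Lambda_-,\Gamma,\Lambda_+)$ equal to $(0,0,\Lambda)$ or to $(\Lambda,0,0)$. The two versions are identified by $(\xi,z)\mapsto(\xi-\xi(b),z)$.

Orientation- and colour-preserving embeddings act by extending $\xi$ by constants. For a plain interval one uses the version that vanishes towards the junction. Reversing the orientation, and replacing $\nu$ by $\bar\nu$, gives an interval $\bar I$. By (6), $(\xi,z)\mapsto(\xi,\bar z)$ is a natural isomorphism $\tilde G(I)\to\tilde G(\bar I)$.

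The quotient $G(I)/C(I)=(\Lambda_-\oplus\Lambda_+)/\Gamma$ is countable. Define
$$\rho_I=\operatorname{Ind}_{\tilde C(I)}^{\tilde G(I)}W,\qquad\mathcal M(I)=\rho_I(\tilde G(I))''.$$
By (K1), this is independent of the oriented embedding of $I$ in the circle used to define $W$.

We use the following observation repeatedly.

$(\ast)$ *For smooth $f:I\to V$, the representation $u\mapsto e(\int_I\langle f,u\rangle)W_g(u)$ of $\tilde C(I)$ is equivalent to $W_g$.*

Indeed, conjugate by $W_g(w)$, where $w\in C$ satisfies $w'=f$ on $I$.

**Lemma 2.** *If $I\subset K$, then $\rho_K$ restricts to a multiple of $\rho_I$ on $\tilde G(I)$, and to a multiple of $W$ on $\tilde C(K)$.*

*Proof.* The subgroup $\tilde C(K)$ is normal, and $G(I)\cap C(K)=C(I)$. So the restriction to $\tilde G(I)$ is a direct sum of representations induced from conjugates of $W$ on $\tilde C(I)$. Each conjugate is equivalent to $W$ by $(\ast)$. The second assertion follows in the same way. ∎

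Thus embeddings induce injective normal homomorphisms, and $\mathcal B(K)\subset\mathcal M(K)$. By the last assertion of (K1), orientation reversal induces an antilinear isomorphism $\mathcal M(I)\to\mathcal M(\bar I)$. Composing with the adjoint gives a linear anti-isomorphism. This defines $\mathcal M$ functorially on orientation-reversing embeddings as well.

**Lemma 3.** *On plain intervals of colour $\Lambda$, the functor $\mathcal M$ is $\mathcal A_\Lambda$.*

*Proof.* It suffices to consider intervals in $(0,1)$. On lifts vanishing at $0$, Segal's cocycle is $c_I(\xi,\eta)\,e(\frac14\langle\xi(b),\eta(b)\rangle)$. So
$$(\xi,z)\mapsto\big(\xi,\ z\,e(|\xi(b)|^2/8)\big)$$
identifies the local groups, equivariantly for diffeomorphisms fixing a neighbourhood of $0$. The induced representation in (K2) restricts to $\rho_I$, since $G(I)$ meets every component of the loop group.

It remains to compare the actions of $r$. Let $I\subset(0,\frac12)$, and let $x=(\xi,1)$ with $\xi(a)=0$ and $\xi(b)=\lambda$. Put $\bar x=(\xi\circ r,1)\in\tilde G(rI)$. We must show that $\mathsf Jx\mathsf J=\bar x$ in the vacuum representation.

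The modular group acts geometrically, so it preserves the Heisenberg subalgebra. By Takesaki's theorem, $\mathsf J$ restricts to the modular conjugation in (K1). Since the vacuum $\Omega$ is separating for local algebras, the claim follows for $\xi\in C(I)$.

For general $\xi$, the operator $y=\mathsf Jx\mathsf J\,\bar x^{-1}\in\mathcal A_\Lambda([\frac12,1])$ therefore commutes with the Heisenberg algebras of both half circles. By strong additivity it commutes with the identity component of the loop group. That component acts by a sum of inequivalent irreducible representations, one of which contains $\Omega$. So $y\Omega=z\Omega$ for some $z\in\mathbb T$, and hence $y=z$.

By (6),
$$x\bar x=\big(u,\ e(|\lambda|^2/4)\,\epsilon(\lambda,-\lambda)\big)=(u,1),$$
where $u$ is smooth and compactly supported in $(0,1)$. Positivity in modular theory gives
$$0\le(x\mathsf Jx\mathsf J\Omega,\Omega)=z\,e^{-\|u\|_1^2/2}.$$
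Hence $z=1$. ∎

**Lemma 4.** *A positive energy representation $\pi$ of $\tilde G$ extends from $\tilde G(I)$ to a normal representation of $\mathcal M(I)$. The extension is faithful if $\pi\neq0$ and either $I$ is plain or $\Gamma=\Lambda_-\cap\Lambda_+$.*

*Proof.* Parseval's identity gives, for $u\in C$,
$$\|u\|_g^2=\frac12\int_0^1\!\!\int_{\mathbb R}\frac{|u(t)-u(s)|^2}{(t-s)^2}\,ds\,dt.$$
Apply this to the $g$-periodic and the periodic extension of $u\in C(I)$. We obtain
$$\|u\|_g^2-\|u\|_1^2=\iint_{I\times I}\Big\langle u(t),\sum_{n\ne0}\frac{1-g^n}{(t-s-n)^2}\,u(s)\Big\rangle\,ds\,dt .$$
The kernel is smooth near $I\times I$, so this form is trace class on $L^2(I,V)$. Both norms dominate a multiple of the $L^2$ norm, as one sees by restricting $s$ to a gap between translates of $I$. So the hypotheses of (K3) hold. By Theorem B and $(\ast)$, a nonzero $\pi$ is quasi-equivalent to $W$ on $\tilde C(I)$.

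Next choose a bump function $h$, equal to $1$ on $I$ and supported in an interval of length less than $1$. Since $\sigma(hx,hy)=0$, the map $x\mapsto\pi(hx)$ is a continuous unitary representation of $V$. For $\xi\in G(I)$,
$$\beta(\xi,hx)=e(\langle\Delta\xi,x\rangle),\qquad\Delta\xi=\xi(b)-\xi(a).$$
So $\pi(\xi)$ translates the spectral subspaces of this representation by $-\Delta\xi$.

The image of $\Delta$ is the lattice $\Lambda_-+\Lambda_+$. Its kernel $G'$ contains $C(I)$ with finite index $[\Lambda_-\cap\Lambda_+:\Gamma]$. Let $\mathcal H_0$ be the spectral subspace of a Borel fundamental domain for $\Lambda_-+\Lambda_+$. Then
$$\pi|_{\tilde G(I)}\cong\operatorname{Ind}_{\tilde G'}^{\tilde G(I)}\mathcal H_0\ \subset\ \operatorname{Ind}_{\tilde C(I)}^{\tilde G(I)}\mathcal H_0,$$
with equality when the index is $1$. Now $\mathcal H_0$ is a nonzero normal module over the factor $\mathcal B(I)$. So the right side is quasi-equivalent to $\rho_I$. ∎

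## 6. Proof of Theorem C

### Part 1

Label the intervals running from $\Lambda_-$ to $\Lambda_+$ by $\nu$, and those running the other way by $\bar\nu$. By Lemmas 2 and 3, $\mathcal M$ is a functor with injective maps that restricts to the two lattice nets. Three axioms of [BDH3, Def. 1.7] remain.

*Locality* follows from Theorem A.

*Strong additivity.* If $K=I\cup J$, then $G(K)=C(K)+G(I)+G(J)$ and $\mathcal B(K)=\mathcal B(I)\vee\mathcal B(J)$. Hence $\mathcal M(K)=\mathcal M(I)\vee\mathcal M(J)$.

*The vacuum axiom.* Let $K=[a,b]$ contain a junction, and let $I\subset K$ be plain and contain $a$. The other endpoint is treated symmetrically. We must show that the left and right actions of $\mathcal M(I)$ on $L^2\mathcal M(K)$ extend to an action of $\mathcal A_{\Lambda_-}(I\cup_a\bar I)$.

The kernel of $\tilde G(K)\to\Lambda_+/\Gamma$, $\xi\mapsto\xi(b)$, is the local group of $K$ coloured entirely by $\Lambda_-$. By the proof of Lemma 2, it generates a copy $N$ of $\mathcal A_{\Lambda_-}(K)$ containing $\mathcal M(I)$.

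The characters of $\Lambda_+/\Gamma$ act on the induced Hilbert space by multiplication, and hence on $\mathcal M(K)$. Averaging gives a faithful normal conditional expectation onto $N$, which kills the group elements outside the kernel. This embeds $L^2N$ in $L^2\mathcal M(K)$ as an $N$-bimodule. Choose coset representatives $y_\alpha$ supported in the part of colour $\Lambda_+$. Then
$$L^2\mathcal M(K)=\bigoplus_{\alpha\in\Lambda_+/\Gamma}y_\alpha L^2N.$$
The $y_\alpha$ commute with $\mathcal M(I)$, so each summand is isomorphic to $L^2N$ as an $\mathcal M(I)$-bimodule. The axiom now follows from the vacuum axiom for the net $\mathcal A_{\Lambda_-}$.

### Part 2

By Lemma 4 and Theorem A, a positive energy representation is a sector. Conversely, let $(\pi_I)$ be a sector. The local-to-global arguments below follow ideas of [BDH1, Lemma 1.9] and [He].

*Step 1: a representation of $\tilde G$.* Choose coloured intervals $I_j$ around the $t_j$, with consecutive ones overlapping in plain intervals $O_j$. Fragmentation gives $\tilde G=\tilde G(I_1)\cdots\tilde G(I_k)$.

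Two sufficiently short coloured intervals are either disjoint or have coloured union. By fragmentation, therefore,
$$\pi_I(x)\pi_J(y)=\beta(x,y)\,\pi_J(y)\pi_I(x)\qquad(x\in\tilde G(I),\ y\in\tilde G(J)).$$
Define
$$\pi(x_1\cdots x_k)=\pi_{I_1}(x_1)\cdots\pi_{I_k}(x_k).$$
The commutation relations on the two sides agree. So this is a well-defined homomorphism provided the right side is $1$ whenever $x_1\cdots x_k=1$.

In that case the loop underlying $x_j$ is supported in $O_{j-1}\cup O_j$, and the pieces cancel in pairs. Hence $x_j=z_jy_{j-1}^{-1}y_j$, with $z_j\in\mathbb T$, $y_j\in\tilde G(O_j)$ and $y_0=y_k$. Both products telescope to $\prod z_j$, as required.

By fragmentation, $\pi$ agrees with every $\pi_I$. It is continuous on $\tilde C$ by a partition of unity and normality on the algebras $\mathcal B(I_j)$. Hence it is continuous on $\tilde G$.

*Step 2: normality on long intervals.* Let $J\subset\mathbb R$ have length less than $1$. Suppose that $\pi|_{\tilde C(J)}$ extends to a normal representation $\pi_J$ of $\mathcal B(J)$, as it does for short $J$. Let $\phi\in\mathcal D$ be supported in $J_0+\mathbb Z$, where $J_0\subset\operatorname{int}J$. Then
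$$\pi_J(U(\phi))\,\pi(u)\,\pi_J(U(\phi))^*=\pi(\phi u)\qquad(u\in C).\tag{7}$$
To see this, write $u=u_1+u_2$, where $u_1\in C(J)$ and $u_2$ vanishes on $J_0$. For $u_1$, use (K1). The element $u_2$ is fixed by $\phi$, and $\pi(u_2)$ commutes with $\pi_J(\mathcal B(J_0))$.

Diffeomorphisms with short supports generate $\mathcal D$. So $\pi\circ\phi\cong\pi$ on $\tilde C$ for every $\phi\in\mathcal D$. Every interval of length less than $1$ can be moved onto a short one. Hence $\pi_J$ exists, and (7) holds, for all such $J$.

*Step 3: positivity.* The representations $\pi_J$ and $\pi_{J+1}$ differ by the automorphism of $\mathcal B(J)$ induced by $g$. This automorphism fixes $\mathrm{Vir}(J)$ pointwise. So the $\pi_J$ restrict to an untwisted locally normal representation of $\mathrm{Vir}$.

By (K4) and (7), rotations are implemented on $\pi(\tilde C)$ by $e(\theta H)$ with $H\ge0$. By Theorem B(2), $\pi$ has positive energy.

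The two constructions are mutually inverse. They preserve intertwiners because $\tilde G(I)$ generates $\mathcal M(I)$.

### Part 3

Put $\Gamma^\cap=\Lambda_\circ\cap\Lambda_\bullet$. Shah's algebras are generated, in his irreducible vacuum representation $\pi_0$, by the loops whose white and black parts are supported in $I$. By continuity, supports in the interior of $I$ give the same algebras.

Pull $\pi_0$ back to $\tilde{\mathcal F}$, which does not depend on $\Gamma$. By (3), the sequences of constants in $\Gamma^\cap$ are central, so they act by scalars. Hence $\pi_0$ is a positive energy representation of the extension with junction lattice $\Gamma^\cap$, for some functions $\nu_0,\nu_1$ extending the original ones.

For $n\in\Gamma^\cap$, let $n^{(j)}$ be the sequence equal to $n$ in the places congruent to $j$ modulo $2$, and to $0$ elsewhere. The cocycle formula gives
$$(n^{(0)},\nu_0(n))\,(n^{(1)},\nu_1(n))=(n,\ \nu_0(n)\nu_1(n)).$$
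The left side acts trivially. The constant loop $(n,1)$ also acts trivially, since it is central and fixes the vacuum vector. Therefore $\nu_0=\bar\nu_1$.

The two junctions have opposite orientations, so this equation says that they carry the same defect. That conclusion holds both for $\Gamma^\cap$ and for $\Gamma$. By the faithfulness in Lemma 4, Shah's algebras are those of the defect for $\Gamma^\cap$. The statement about sectors is Part 2 applied to $\Gamma$. ∎
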